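# The Cost of Orthogonality for Mixed Unstable States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unstable states which mix can be described by a non-hermitian mass matrix, as in the Lee–Oehme–Yang (LOY) theory, or by orthogonal mass-eigenstates of a Lagrangian which decay independently. We determine how closely the second method can reproduce the first when any number $n$ of complex masses is admitted. For an irreducible system with a positive definite decay matrix, the least possible error is $e^{-\kappa n+o(n)}$, where $\kappa$ is a conformal modulus. For two levels we obtain $\kappa$ in closed form from the masses, the widths and $\langle K_S|K_L\rangle$. If the decay matrix is singular, which for two levels means that the Bell–Steinberger bound is saturated, the least error is of exact order $(\ln n)/n$.

## 1 Introduction

Take $N$ unstable states which can turn into one another before they decay. In the LOY theory [1] a single non-hermitian matrix $\mathcal M$ governs both processes, and its eigenstates need not be orthogonal. Alternatively, one may diagonalize the mass matrix of a Lagrangian and give each of the resulting orthogonal states its own exponential decay law.

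Nowakowski [2] compared these methods for two states and showed that they are not equivalent. He left open whether a suitable Lagrangian of the second kind could still describe the neutral kaons. His comparison is qualitative and has the same number of states on both sides. A Lagrangian may, however, contain further fields. The projection of its evolution onto the $K^0-\bar K^0$ subspace can then imitate non-orthogonal eigenstates. We ask how good the best such imitation is.

Several related facts are known. Khalfin's theorem [3], extended in [4], shows that exactly independent propagation implies orthogonality if the energy is bounded below. The propagator method leads from a field theory back to a non-hermitian matrix once off-diagonal absorptive parts are kept [5]. In operator theory, a non-normal matrix has no exact normal dilation of finite dimension, although finitely many of its functions can be reproduced [6, 7, 8]. In open quantum systems, fits by independent Lorentzian modes come with polynomial upper bounds on the number of modes [9], whereas coupled modes can be far more efficient [10]. None of these results gives the optimal accuracy in our problem.

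We find it by proving matching upper and lower bounds, for any $N$. For two levels with overlap $\delta=|\langle K_S|K_L\rangle|$, let $\varepsilon_n$ be the least error attainable with $n$ orthogonal states. Then

$$
\lim_{n\to\infty}\frac1n\ln\frac1{\varepsilon_n}
=\frac{\pi^2}{4}\left[\frac1{\mu(\delta_{\max})}-\frac1{\mu(\delta)}\right],
\qquad 0<\delta<\delta_{\max}. \tag{1.1}
$$

Here $\delta_{\max}$ is the unitarity bound on the overlap and $\mu$ is the Grötzsch modulus. At $\delta=\delta_{\max}$ the exponential law gives way to $(\ln n)/n$.

Sections 2 and 3 set up the two methods. Section 4 states the results and derives (1.1) from the general theorem. Sections 5–7 contain the remaining proofs.

## 2 Mixing in a Lagrangian with additional fields

Let a Lagrangian have finitely many orthonormal mass-eigenstates $|\Lambda_a\rangle$, each evolving by itself with a complex mass. Let the $N$ observed states be orthonormal combinations of them. Collecting equal complex masses, we obtain the matrix of transition amplitudes

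$$
B(\tau)=\sum_{k=1}^nF_k\,e^{-iz_k\tau},\qquad
F_k\ge0,\quad \sum_kF_k=1,\quad \operatorname{Im}z_k\le0. \tag{2.1}
$$

The matrix $F_k$ is the projector on the eigenstates of mass $z_k$, compressed to the observed subspace. We call (2.1) an *orthogonal model* with $n$ masses, and allow some $F_k$ to vanish. The scheme of [2] is the case of two observed states and no others.

Conversely, every expression (2.1) arises in this way, from $\sum_k\operatorname{rank}F_k$ states. Indeed, $Ve=(F_k^{1/2}e)_k$ is an isometry into the orthogonal sum of the ranges of the $F_k$. Real $F_k$ correspond to real fields mixed by an orthogonal matrix. The same isometry gives, for any function $g$ and any vector $e$,

$$
\Big\|\sum_kF_k\,g(z_k)e\Big\|^2\le\sum_k\langle e,F_ke\rangle\,|g(z_k)|^2. \tag{2.2}
$$

In particular $\|\sum_kF_kg(z_k)\|\le\max_k|g(z_k)|$, where $\|\cdot\|$ is the operator norm.

## 3 The LOY theory

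The LOY amplitudes are $e^{-i\mathcal M\tau}$, with

$$
\mathcal M=M-\tfrac i2\Gamma,\qquad M=M^\dagger,\quad\Gamma\ge0. \tag{3.1}
$$

We assume throughout that $N\ge2$ and that all states decay, so that the eigenvalues lie in $\mathbb C_-=\{\operatorname{Im}z<0\}$. We call $\mathcal M$ *irreducible* if no orthogonal projector other than $0$ and $1$ commutes with it. For $N=2$ this just means that $\mathcal M$ is not normal. CPT invariance is not required. When it holds, $\mathcal M$ is symmetric in the basis of real fields.

The distance between the two methods is

$$
\varepsilon_n=\inf_B\ \sup_{\tau\ge0}\ \|B(\tau)-e^{-i\mathcal M\tau}\|, \tag{3.2}
$$

with the infimum over all orthogonal models with $n$ masses.

For $\lambda\in\mathbb C_-$, the function $c_\lambda(z)=(z-\lambda)/(z-\lambda^*)$ maps $\mathbb C_-$ onto the unit disc. A direct calculation gives

$$
\|(\mathcal M-\lambda^*)u\|^2-\|(\mathcal M-\lambda)u\|^2
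=2|\operatorname{Im}\lambda|\,\langle u,\Gamma u\rangle. \tag{3.3}
$$

Hence $\|c_\lambda(\mathcal M)\|\le1$, with strict inequality exactly when $\Gamma>0$.

For two distinct eigenvalues $\lambda_{S/L}=m_{S/L}-\frac i2\Gamma_{S/L}$, put

$$
r=|c_{\lambda_S}(\lambda_L)|,\qquad
\delta_{\max}=\sqrt{1-r^2}=\frac{\sqrt{\Gamma_S\Gamma_L}}{|\lambda_S-\lambda_L^*|}. \tag{3.4}
$$

The projector on $K_L$ along $K_S$ has norm $(1-\delta^2)^{-1/2}$. Therefore

$$
g(\lambda_S)=0\quad\Longrightarrow\quad
\|g(\mathcal M)\|=\frac{|g(\lambda_L)|}{\sqrt{1-\delta^2}}. \tag{3.5}
$$

Taking $g=c_{\lambda_S}$ gives $\delta\le\delta_{\max}$, with equality exactly when $\det\Gamma=0$. This is the bound of Bell and Steinberger and of Lee and Wolfenstein [11]. Its relation to hyperbolic geometry was pointed out by Wiersig [12].

We shall need some standard facts about conformal maps [13]. A ring domain has *modulus* $m$ if it is conformally equivalent to $1<|\zeta|<e^m$. Equivalently, $2\pi/m$ is the least Dirichlet integral of a function equal to $0$ on one boundary and $1$ on the other. The modulus of a ring is at least the sum of the moduli of disjoint rings in it which separate its boundaries. The Grötzsch modulus is

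$$
\mu(r)=\frac\pi2\,\frac{\mathbf K(\sqrt{1-r^2})}{\mathbf K(r)},\qquad
\mu(r)\,\mu(\sqrt{1-r^2})=\frac{\pi^2}4, \tag{3.6}
$$

where $\mathbf K$ is the complete elliptic integral. It decreases from $\infty$ to $0$ on $(0,1)$. It satisfies $\mu(r)<\ln(4/r)$, the difference being $O(r^2)$ for small $r$.

*Grötzsch's theorem* reads as follows. Let $\psi$ map a domain $\mathcal G$ conformally onto the unit disc, with $\psi(a)=0$. Let $E\subset\mathcal G$ be a continuum through $a$ and $b$ such that $\mathcal G\setminus E$ is a ring. Then

$$
\operatorname{mod}(\mathcal G\setminus E)\le\mu(|\psi(b)|), \tag{3.7}
$$

with equality if $E$ is the hyperbolic geodesic from $a$ to $b$. In particular, a modulus of at least $\eta$ forces $|\psi|\le\mu^{-1}(\eta)$ on $E$.

## 4 Consequences of non-orthogonality

Let $D$ be a domain bounded by an analytic Jordan curve in $\mathbb C_-$. Write $\varphi_D$ for a conformal map of $D$ onto the unit disc and $m(D)$ for the modulus of $\mathbb C_-\setminus\overline D$. We call $D$ *admissible* if it contains the spectrum of $\mathcal M$ and $\|\varphi_D(\mathcal M)\|\le1$.

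By von Neumann's inequality [14], admissibility implies $\|g(\mathcal M)\|\le\max_{\overline D}|g|$ for all $g$ holomorphic near $\overline D$. The choice of $\varphi_D$ is therefore irrelevant. Define

$$
\kappa=\sup\{m(D):\ D\text{ admissible}\}. \tag{4.1}
$$

**Theorem 1.** *If $\mathcal M$ is irreducible and $\Gamma>0$, then $0<\kappa<\infty$ and*

$$
\lim_{n\to\infty}\frac1n\ln\frac1{\varepsilon_n}=\kappa. \tag{4.2}
$$

*This rate is reached by models with $\operatorname{rank}F_k\le N-1$, and with real $F_k$ if $\mathcal M$ is symmetric.*

For $N=2$ the weights have rank one, so (4.2) also holds when $n$ counts states instead of distinct masses.

That $\kappa$ is finite and positive can be seen at once. Let $\lambda$ be an eigenvalue and $s=\|c_\lambda(\mathcal M)\|$, so that $0<s<1$. Every disc $|c_\lambda|<s'$ with $s<s'<1$ is admissible. For any admissible $D$, von Neumann's inequality and (3.7) give $s\le\mu^{-1}(m(D))$. Thus

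$$
\ln(1/s)\le\kappa\le\mu(s)<\ln(4/s). \tag{4.3}
$$

A single matrix norm therefore fixes $\kappa$ to within $\ln4$, for any $N$.

**Theorem 2.** *For two levels with $\lambda_S\ne\lambda_L$ and $0<\delta<\delta_{\max}$,*

$$
\kappa=\mu(r)-\mu(\sqrt{1-\delta^2})
=\frac{\pi^2}{4}\left[\frac1{\mu(\delta_{\max})}-\frac1{\mu(\delta)}\right]. \tag{4.4}
$$

*Proof.* Put $r_*=\sqrt{1-\delta^2}$, so that $r<r_*<1$. For $D$ containing both eigenvalues, choose $\varphi_D(\lambda_S)=0$ and put $r_D=|\varphi_D(\lambda_L)|$. By (3.5), $D$ is admissible exactly when $r_D\le r_*$.

Let $D$ be admissible and let $\Sigma$ be its geodesic from $\lambda_S$ to $\lambda_L$. The disjoint rings $D\setminus\Sigma$ and $\mathbb C_-\setminus\overline D$ lie in $\mathbb C_-\setminus\Sigma$. By (3.7),

$$
\mu(r_*)+m(D)\le\mu(r_D)+m(D)\le\mu(r).
$$

Conversely, let $\Sigma$ be the geodesic of $\mathbb C_-$ between the eigenvalues, and map $\mathbb C_-\setminus\Sigma$ onto $1<|\zeta|<e^{\mu(r)}$, with $\Sigma$ as the inner boundary. Let $D$ be the inside of the curve $|\zeta|=e^{\mu(r_*)}$. Then $D\setminus\Sigma$ has modulus $\mu(r_*)$, so (3.7) gives $r_D\le r_*$. This $D$ is admissible and has $m(D)=\mu(r)-\mu(r_*)$. The second form in (4.4) follows from (3.6). ∎

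**Theorem 3.** *If $\det\Gamma=0$, there are constants $c,C>0$, depending only on $\mathcal M$, such that for all large $n$*

$$
c\,\frac{\ln n}{n}\le\varepsilon_n\le C\,\frac{\ln n}{n}. \tag{4.5}
$$

*This holds whether $n$ counts masses or states, and irreducibility is not needed.*

The remaining cases are simple. If $\mathcal M$ is normal, then $\varepsilon_N=0$. If $\mathcal M$ is reducible and not normal, with $\Gamma>0$, split it into irreducible blocks. Let $\kappa_j$ be the rates of the blocks of dimension at least two. One can add models for the blocks, or compress a model to one block. The error is therefore still exponential, with lower and upper rates between $(\sum_j1/\kappa_j)^{-1}$ and $\min_j\kappa_j$.

For the kaons we use $\tau_S=0.8954\times10^{-10}$ s, $\tau_L=5.116\times10^{-8}$ s, $\Delta m=0.5293\times10^{10}$ s$^{-1}$ and, from the semileptonic asymmetry, $\delta=3.32\times10^{-3}$ [15]. Then $\delta_{\max}\simeq0.0607$, $\mu(\delta_{\max})\simeq4.19$ and $\mu(\delta)\simeq7.09$. Hence

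$$
\kappa_{K^0}\simeq0.24. \tag{4.6}
$$

Asymptotically, each further decimal digit of agreement with the LOY theory costs between nine and ten additional orthogonal states. Weak CP-violation does not make this cost vanish. As $\delta\to0$, the rate only rises to $\mu(r)\simeq0.59$, although two states suffice at $\delta=0$.

## 5 Construction of the orthogonal models

We now show that the rate $\kappa$ can be reached. The idea is to write $e^{-i\mathcal M\tau}$ as an integral with positive matrix weights along a curve, and to discretize that integral. To obtain the exact rate, the positions of the nodes must be used as well as their weights.

### 5.1 A positive quadrature rule on a curve

**Lemma 1.** *Let $\omega$ be a measure with a positive continuous density on an analytic Jordan curve $\mathcal C$. For all large $n$ there is a positive measure with $n$ atoms on $\mathcal C$ which agrees with $\omega$ on all complex polynomials of degree less than $n$.*

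*Proof.* Let $\Psi$ map $|\zeta|>1$ conformally onto the exterior of $\mathcal C$, with $\Psi(\infty)=\infty$. It extends univalently to $|\zeta|>\rho$ for some $\rho<1$. The Faber polynomials $P_j$, of degree $j$, satisfy

$$
P_j(\Psi(\zeta))=\zeta^j+\sum_{l\ge1}\sqrt{j/l}\;G_{jl}\,\zeta^{-l},\qquad j\ge1. \tag{5.1}
$$

The Grunsky inequality [16], applied to $\Psi(\rho\zeta)$, states that the matrix $(G_{jl}\rho^{-j-l})$ has norm at most $1$ on $\ell^2$. In particular $\|G\|\le\rho^2$, and the $P_j$ are uniformly bounded on $\mathcal C$.

Normalize $\omega$ to mass one and let $\nu$ be its pull-back to the unit circle. Its density with respect to $d\theta/2\pi$ is at least some $d>0$. For $x\in\mathbb C^{n-1}$ with $\|x\|\le d/4n$, the measure

$$
d\nu_x=d\nu+2\operatorname{Re}\Big(\sum_{j<n}\sqrt j\,x_j\zeta^{-j}\Big)\frac{d\theta}{2\pi}
$$

is positive. It has mass one, and $(\nu_x-\nu)(\zeta^j)=\sqrt j\,x_j$ for $1\le j<n$.

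Let $Q_x$ be the Szegő quadrature of $\nu_x$ [17]. Its nodes are the zeros of $\Phi_n+\Phi_n^*$, where $\Phi_n$ is the monic orthogonal polynomial and $\Phi_n^*$ its reverse. These $n$ zeros are simple and lie on the circle, the weights are positive, and the rule is exact for $\zeta^j$ with $|j|<n$. The nodes and weights depend continuously on $x$. By (5.1), for $1\le j<n$,

$$
\frac{(Q_x-\nu)(P_j\circ\Psi)}{\sqrt j}=x_j+\sum_{l<n}G_{jl}x_l^*+h_j(x), \tag{5.2}
$$

where

$$
h_j(x)=\sum_{l\ge n}\frac{G_{jl}}{\sqrt l}\,(Q_x-\nu)(\zeta^{-l}).
$$

Since $|(Q_x-\nu)(\zeta^{-l})|\le2$, the Grunsky inequality gives $\|h(x)\|\le2\rho^n(1-\rho^2)^{-1/2}$.

The continuous map $x\mapsto-Gx^*-h(x)$, with $G$ truncated to indices below $n$, therefore sends the ball of radius $2\rho^n(1-\rho^2)^{-3/2}$ into itself. For large $n$ this radius is below $d/4n$. By Brouwer's theorem there is a fixed point, and there all the expressions (5.2) vanish. The image of $Q_x$ under $\Psi$ is the required measure. ∎

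**Lemma 2.** *Let $D$ be bounded by an analytic Jordan curve in $\mathbb C_-$. Let $\omega$ have a positive continuous density on $\partial D$, and let $0<m'<m(D)$. There is a compact set $X\subset\mathbb C_-$, containing $\overline D$ in its interior, with the following property. For all large $n$ there is a positive measure $Q_n$ with $n$ atoms on $\partial D$ such that*

$$
|Q_n(g)-\omega(g)|\le Ce^{-m'n}\max_X|g| \tag{5.3}
$$

*for all $g$ holomorphic in $\mathbb C_-$, with $C$ independent of $n$ and $g$.*

*Proof.* We use conformal sewing, a device which appears in Erokhin's work on linear approximation [18]. Identify $\mathbb C_-\setminus\overline D$ conformally with $1<|\zeta|<e^{m(D)}$, with $\partial D$ as the inner boundary. Glue $\mathbb C_-$ to the disc $1<|\zeta|\le\infty$ along this ring.

The result is a Riemann surface homeomorphic to the sphere, and hence conformally equivalent to it. Choose a global coordinate which is infinite at $\zeta=\infty$. In this coordinate $\partial D$ is an analytic Jordan curve $\mathcal C$, $\zeta$ is its exterior conformal coordinate, and $\mathbb C_-$ is the inside of the level curve $|\zeta|=e^{m(D)}$.

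Let $X$ be the closed inside of $|\zeta|=e^{m'}$. On $\mathcal C$ the function $g$ has the Faber expansion $\sum_ja_jP_j$ [19], with

$$
a_j=\frac1{2\pi i}\oint_{|\zeta|=e^{m'}}g\,\zeta^{-j-1}d\zeta,\qquad
|a_j|\le e^{-m'j}\max_X|g|.
$$

The rule of Lemma 1 is exact for $j<n$. The remaining terms give (5.3), since the $P_j$ are uniformly bounded. ∎

### 5.2 The matrix weights

Let $D_0$ be admissible, with Riemann map $\varphi$ and $\varphi(a)=0$. We first replace $\varphi$ by an entire function with a single zero.

For small $\eta>0$, the map $\varphi^{-1}$ extends univalently to $|w|<1+3\eta$, with values in $\mathbb C_-$. Write $\varphi=(z-a)e^{u(z)}$. By Runge's theorem, $u$ can be approximated by a polynomial $u_0$ uniformly on $\varphi^{-1}(|w|\le1+2\eta)$. If the approximation is close enough, the entire function $W_0=(z-a)e^{u_0}$ has three properties:

- It is univalent on $U=\varphi^{-1}(|w|<1+\eta)$.
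- The image $W_0(U)$ contains the disc $|w|\le1+\eta/2$.
- The norm $s_0=\|W_0(\mathcal M)\|$ is less than $1+\eta/2$.

Since $\mathcal M\ne a$, we have $s_0>0$. Put

$$
W=W_0/s_0,\qquad T=W(\mathcal M),\qquad D=\{z\in U:|W(z)|<1\}. \tag{5.4}
$$

Then $\|T\|=1$, and $W$ maps $D$ conformally onto the unit disc. Moreover $m(D)\ge m(U)$, and $m(U)\to m(D_0)$ as $\eta\to0$.

No eigenvalue of $T$ lies on the unit circle. Otherwise the corresponding eigenvector of the contraction $T$ would also be an eigenvector of $T^\dagger$. Its projector would commute with $T$, and hence with $\mathcal M=(W|_U)^{-1}(T)$, contrary to irreducibility. The spectrum of $\mathcal M$ thus lies in $D$.

On $|w|=1$ consider the operator Poisson kernel

$$
\mathcal P(w)=\sum_{j\ge0}w^{-j}T^j+\sum_{j\ge1}w^jT^{\dagger j}
=(w-T)^{-1}(1-TT^\dagger)\,[(w-T)^{-1}]^\dagger. \tag{5.5}
$$

It is positive semidefinite, and its rank is at most $N-1$ because $\|T\|=1$. If $\mathcal M$ is symmetric, it is both symmetric and hermitian, and therefore real.

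By Cramer's rule, $\Pi(w)=|\det(w-T)|^2\mathcal P(w)$ is a Laurent polynomial in $w$, with powers between $1-N$ and $N-1$. Integrating (5.5) term by term gives, for $f$ holomorphic in $\mathbb C_-$,

$$
f(\mathcal M)=\int_{\partial D}f(z)\,\Pi(W(z))\,d\omega(z),\qquad
d\omega=\frac{d\arg W}{2\pi\,|\det(W-T)|^2}. \tag{5.6}
$$

Now take $f=e^{-iz\tau}$, which is bounded by $1$ in $\mathbb C_-$ for all $\tau\ge0$. Let $Q_n$ be the rule of Lemma 2 for this $\omega$. The only zero of $W$ is the simple zero at $a$. Each matrix element of the integrand can therefore be written as

$$
\tilde g(z)+\sum_{j=1}^{N-1}\beta_jW(z)^{-j}, \tag{5.7}
$$

with $\tilde g$ holomorphic in $\mathbb C_-$. The $\beta_j$ are fixed linear combinations of derivatives of $f$ at $a$, so they are bounded uniformly in $\tau$. By the maximum principle, $\max_X|\tilde g|$ is also bounded uniformly in $\tau$.

Lemma 2 applies directly to $\tilde g$. On $\partial D$ we have $W^{-j}=(W^j)^*$, and both measures are real. The error for $W^{-j}$ is thus the complex conjugate of the error for the holomorphic function $W^j$, to which Lemma 2 applies as well.

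Let $z_k$ and $q_k$ be the nodes and weights of $Q_n$, and put $\tilde F_k=q_k\Pi(W(z_k))\ge0$. We have shown that

$$
\sup_{\tau\ge0}\Big\|\sum_k\tilde F_ke^{-iz_k\tau}-e^{-i\mathcal M\tau}\Big\|\le C'e^{-m'n}. \tag{5.8}
$$

At $\tau=0$ this says that $S=\sum_k\tilde F_k=1+O(e^{-m'n})$. The weights $F_k=S^{-1/2}\tilde F_kS^{-1/2}$ then define an orthogonal model with an error of the same order, and with the stated rank and reality properties.

Since $m'$ can be taken arbitrarily close to $\kappa$, the lower limit in (4.2) is at least $\kappa$.

## 6 Limits on the orthogonal models

We show next that any accurate model produces an admissible domain. The use of Blaschke products and their level curves follows Walsh's theory of rational approximation [20]. Positivity of the weights supplies the connection with (4.1).

Let a model with $n$ masses have error $\varepsilon$, and define

$$
R(z)=\sum_k\frac{F_k}{z-z_k}-(z-\mathcal M)^{-1}. \tag{6.1}
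$$

For $\operatorname{Im}z>0$,

$$
R(z)=-i\int_0^\infty e^{iz\tau}\,[B(\tau)-e^{-i\mathcal M\tau}]\,d\tau,
\qquad \|R(z)\|\le\frac{\varepsilon}{\operatorname{Im}z}. \tag{6.2}
$$

For $h>0$ put $\mathbb H_h=\{\operatorname{Im}z<h\}$. Let $a_1,\dots,a_L$, with $L=n+N$, be the masses $z_k$ together with the eigenvalues of $\mathcal M$, counted with multiplicity. The Blaschke product

$$
b(z)=\prod_{j=1}^L\frac{z-a_j}{z-a_j^*-2ih} \tag{6.3}
$$

has modulus one on the boundary of $\mathbb H_h$ and cancels all poles of $R$. Since $bR$ vanishes at infinity, the maximum principle gives

$$
\|b(z)R(z)\|\le\varepsilon/h\qquad\text{in }\mathbb H_h. \tag{6.4}
$$

Suppose now that $0<\kappa'<\kappa''$ and that, for infinitely many $n$, there are models with $\varepsilon\le e^{-\kappa''n}$. We shall prove $\kappa\ge\kappa'$.

Fix $0<\eta<\kappa'/2$ and put $q=\mu^{-1}(\eta)<1$. For each eigenvalue $\lambda$ define the disc

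$$
\Delta_\lambda=\left\{z:\ \left|\frac{z-\lambda}{z-\lambda^*-2ih}\right|\le q\right\}.
$$

Fix $h$, independently of $n$, so small that all these discs lie in $\mathbb C_-$.

**The level set.** Choose $\sigma$ between $\kappa'$ and $(\kappa'+\kappa'')/2$ so that the level $|b|=e^{-\sigma L}$ contains no critical point. By the maximum principle, each component $\Omega$ of $\{|b|<e^{-\sigma L}\}$ is simply connected. It is bounded by an analytic Jordan curve, on which $\|R\|$ is exponentially small in $n$ by (6.4).

The function $\min\{1,-\ln|b|/(\sigma L)\}$ equals $1$ on $\Omega$ and $0$ on the boundary of $\mathbb H_h$. Since $b$ covers the unit disc $L$ times, its Dirichlet integral is $2\pi/\sigma$. Hence

$$
m:=\operatorname{mod}(\mathbb H_h\setminus\overline\Omega)\ge\sigma>\kappa'. \tag{6.5}
$$

Take a component which contains an eigenvalue $\lambda$. By (3.7) it lies in the fixed disc $\Delta_\lambda$. Its boundary is part of a bounded algebraic curve of degree at most $2L$. It therefore meets each horizontal or vertical line at most $2L$ times, and its length is $O(n)$.

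Integrate $gR$ around this boundary, for $g$ holomorphic near $\overline\Omega$. The result is

$$
\Big\|\sum_{z_k\in\Omega}F_kg(z_k)-\frac1{2\pi i}\oint_{\partial\Omega}g(z)(z-\mathcal M)^{-1}dz\Big\|
\le o(1)\max_{\overline\Omega}|g|, \tag{6.6}
$$

where $o(1)\to0$ independently of $g$.

**The whole spectrum lies in $\Omega$.** For $g=1$, equation (6.6) says that the spectral projector of the eigenvalues in $\Omega$ is within $o(1)$ of a hermitian matrix. There are only finitely many spectral projectors. For large $n$ this one must therefore be hermitian, and by irreducibility it equals $1$. Equations (6.6) and (2.2) now give

$$
\|g(\mathcal M)\|\le(1+o(1))\max_{\overline\Omega}|g|. \tag{6.7}
$$

**An admissible domain.** Map $\mathbb H_h\setminus\overline\Omega$ onto $1<|\zeta|<e^m$, with $\partial\Omega$ as the inner boundary. Let $D$ and $D'$ be the insides of the curves $|\zeta|=e^\eta$ and $|\zeta|=e^{m-\eta}$.

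The ring $\mathbb H_h\setminus\overline{D'}$ has modulus $\eta$. By (3.7), $\overline{D'}\subset\Delta_\lambda\subset\mathbb C_-$, and so

$$
m(D)\ge\operatorname{mod}(D'\setminus\overline D)\ge\kappa'-2\eta.
$$

The ring $D\setminus\overline\Omega$ also has modulus $\eta$. Choosing $\varphi_D(\lambda)=0$, we get $|\varphi_D|\le q$ on $\overline\Omega$. By (6.7), $\|\varphi_D(\mathcal M)\|\le(1+o(1))q<1$ for large $n$.

Thus $D$ is admissible and $\kappa\ge\kappa'-2\eta$. Letting $\eta\to0$ shows that the upper limit in (4.2) is at most $\kappa$. This completes the proof of Theorem 1. ∎

## 7 Saturation of the unitarity bound

It remains to prove Theorem 3. We work in any fixed unit of energy.

### 7.1 The upper bound

Put $c=c_{-i}$ and $T=c(\mathcal M)$. This is a contraction with spectral radius less than one. Let $l=\lfloor n/N\rfloor$. Egerváry's theorem [6] provides a unitary matrix $\mathcal U$ of dimension $lN$ and an isometry $V$ with $V^\dagger\mathcal U^jV=T^j$ for $0\le j<l$.

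For $0<t<1$ the matrix $c^{-1}(t\,\mathcal U)$ is normal, with spectrum in $\mathbb C_-$. It defines an orthogonal model with at most $n$ states. The function $w\mapsto\exp(-i\tau c^{-1}(w))$ is bounded by $1$ in the disc, and hence so are its Taylor coefficients. Comparing the series at $t\,\mathcal U$, at $tT$ and at $T$ gives

$$
\varepsilon_n\le\frac{2t^l}{1-t}+(1-t)\sum_{j\ge1}j\,\|T^j\|. \tag{7.1}
$$

The last sum is finite. The choice $t=1-2(\ln l)/l$ yields the upper bound in (4.5).

### 7.2 The lower bound

There are two competing requirements. A singular $\Gamma$ forces most of the weight onto very narrow states. On the other hand, $n$ narrow states cannot reproduce a smooth line shape.

**The widths must be small.** Take $v\ne0$ with $\Gamma v=0$, and let $e$ be the unit vector along $(i-\mathcal M)v$. For a model with error $\varepsilon$, write $z_k=m_k-i\gamma_k$ and $p_k=\langle e,F_ke\rangle$, so that $\sum_kp_k=1$. Define

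$$
Y=(i-\mathcal M)^{-1},\qquad Y'=\sum_k\frac{F_k}{i-z_k}.
$$

Both have norm at most one, and $\|Y-Y'\|\le\varepsilon$ by (6.2). Because $\Gamma Ye=0$, we have $-\operatorname{Im}\langle e,Ye\rangle=\|Ye\|^2$. Using (2.2), we find

$$
\sum_k\frac{p_k\gamma_k}{|i-z_k|^2}
=-\operatorname{Im}\langle e,Y'e\rangle-\sum_k\frac{p_k}{|i-z_k|^2}
\le-\operatorname{Im}\langle e,Y'e\rangle-\|Y'e\|^2\le3\varepsilon. \tag{7.2}
$$

**The line shape below the real axis.** Let $A(z)=\langle e,(z-\mathcal M)^{-1}e\rangle$. On the real axis $-\operatorname{Im}A$ is non-negative and has integral $\pi$. Since $A$ is analytic there, we can fix a bounded interval $I$ and $c_0,y_0>0$ such that

$$
-\operatorname{Im}A(x-iy)\ge4c_0\qquad(x\in I,\ 0\le y\le y_0). \tag{7.3}
$$

We may assume $\varepsilon\le(\ln n)/n$, since otherwise there is nothing to prove. Choose

$$
h=\frac1n,\qquad y=\frac{|I|}{64\pi}\,\frac{\ln n}{n},
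$$

and put $R_e(z)=\langle e,R(z)e\rangle$.

By (6.2) and Plancherel's theorem, $\int|R_e(x+ih)|^2dx\le\pi\varepsilon^2/h$. The function $bR_e$ belongs to the Hardy space $H^2$ of $\mathbb H_h$, so its integral over a lower line is no larger:

$$
\int|(bR_e)(x-iy)|^2dx\le\pi\,\frac{\ln^2n}{n}. \tag{7.4}
$$

A factor of (6.3) whose zero lies at depth $d$ below the boundary contributes $2\pi\min(d,y+h)$ to the integral of $-\ln|b|$ along the same line. Hence

$$
\int-\ln|b(x-iy)|\,dx\le2\pi L(y+h). \tag{7.5}
$$

Apply Chebyshev's inequality to (7.4) and (7.5), discarding a set of measure at most $|I|/4$ each time. There remains a set $J\subset I$, with $|J|\ge|I|/2$, on which

$$
|bR_e|\le C_1n^{-1/2}\ln n,\qquad |b|\ge c_1n^{-1/8}.
$$

The constants do not depend on $n$ or on the model. For large $n$ we thus have $|R_e(x-iy)|\le c_0$ on $J$. Together with (7.3), this gives

$$
\sum_kp_k\,\frac{\gamma_k-y}{(x-m_k)^2+(\gamma_k-y)^2}\ge3c_0\qquad(x\in J). \tag{7.6}
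$$

**Comparison.** The terms of (7.6) with $\gamma_k\le y$ are not positive. Fix $Z$, depending only on $I$, $y_0$ and $c_0$, so large that the terms with $|z_k|>Z$ contribute at most $c_0$ in total.

The other terms have $\gamma_k>y$ and $|z_k|\le Z$. By (7.2) their total weight is at most $3\varepsilon(1+Z)^2/y$, and each has integral $\pi p_k$ over the real line. Integrating (7.6) over $J$, we obtain

$$
c_0|I|\le\frac{3\pi\varepsilon\,(1+Z)^2}{y}. \tag{7.7}
$$

Since $y$ is a fixed multiple of $(\ln n)/n$, this is the lower bound in (4.5). ∎

## 8 Conclusions

The inequivalence found in [2] survives the addition of any finite number of fields, and we have determined its size. For two decaying levels with distinct complex masses there are three regimes:

| Overlap | Least error with $n$ orthogonal states |
|---|---|
| $\delta=0$ | zero for $n\ge2$ |
| $0<\delta<\delta_{\max}$ | $e^{-\kappa n+o(n)}$, with $\kappa$ given by (4.4) |
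| $\delta=\delta_{\max}$ | of order $(\ln n)/n$ |

The kaons belong to the middle regime. Real fields with orthogonal mixing and independent decays can approximate their LOY evolution, including its CP-violation, to any accuracy. They can never reproduce it exactly, and the number of fields needed grows as $\kappa^{-1}\ln(1/\varepsilon)$.

The same theorems apply to open systems, where (2.1) is a fit of a matrix-valued correlation function by independent Lorentzian modes [9, 10]. For singular $\Gamma$, the function $e^{-i\mathcal M\tau}$ is realized exactly by $N$ coupled modes. The number of independent modes required is of exact order $\varepsilon^{-1}\ln(1/\varepsilon)$.

Our statements concern amplitudes, uniformly in time, and take the LOY evolution as the target. They do not address the corrections to the LOY theory itself. We have not determined the prefactor of $e^{-\kappa n}$ or the best constants in (4.5). For $N>2$ the exact rate in Theorem 1 refers to distinct complex masses; the rate per state lies between $\kappa/(N-1)$ and $\kappa$.
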